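\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setenumerate[1]{label=\textup{(\alph*)}}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Fq{\mathbb F_q}
\newcommand\Fqsq{\mathbb F_{q^2}}
\newcommand\cO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\tl{\widetilde}
\newcommand\zetahat{\widehat\zeta}
\newcommand\nuhat{\widehat\nu}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title{Coh zeta functions for quadratic orders by counting generators}
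\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of Huang's formulas for the lattice zeta function of $\tl R^n$ over a ramified, split or inert quadratic order $R$, and of their two applications. One double count of generating tuples replaces M\"obius inversion, Hall polynomials and the case analysis. Counting generators also yields a transposition symmetry. From it, the Andrews--Gordon and Bressoud formulas for the finitized Coh zeta functions of all three families, due to Huang--Jiang, Chern and Chern--Huang, follow by polynomial interpolation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a commutative ring that has finitely many modules of each finite cardinality, up to isomorphism, and let $M$ be a finitely generated $R$-module. The \textbf{Coh zeta function} of $R$ and the \textbf{lattice zeta function} of $M$ are the formal Dirichlet series
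\[
\zetahat_R(s):=\sum_Q\frac{\abs{Q}^{-s}}{\abs{\Aut_R(Q)}},\qquad
\zeta_M^R(s):=\sum_{L\subseteq_R M}(M:L)^{-s}.
\]
Here $Q$ runs over isomorphism classes of finite $R$-modules, and $L\subseteq_R M$ means that $L$ is an $R$-submodule of finite index. The first series is the coefficient-wise limit of the \textbf{finitized Coh zeta functions} $\zetahat_{R,n}(s):=\zeta_{R^n}^R(s+n)$; see \cite{HJ}.

We consider these series for quadratic orders. Let $\cO$ be a complete discrete valuation ring (DVR) with uniformizer $\pi$ and residue field $\Fq$. Let $\tl R$ be an $\cO$-algebra, free of rank two, of one of the following kinds, each recorded by a number $\chi$:
\begin{itemize}
\item \textbf{ramified} ($\chi=0$): a DVR with residue field $\Fq$;
\item \textbf{split} ($\chi=1$): the ring $\cO\times\cO$;
\item \textbf{inert} ($\chi=-1$): a DVR with residue field $\Fqsq$.
\end{itemize}
For $m\ge0$, put $R_m:=\cO+\pi^m\tl R$. When $\cO=\Fq[[X]]$ and $m\geq1$, this gives the three families of \cite{H}:
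\begin{gather*}
R_{2,2m+1}=\Fq[[X,Y]]/(Y^2-X^{2m+1}),\qquad R_{2,2m}=\Fq[[X,Y]]/(Y(Y-X^m)),\\
R'_{2,2m}=\Fq[[X]]+X^m\Fqsq[[X]].
\end{gather*}
We always write $t=q^{-s}$ and $z=q^{-1}$.

The main theorem of Huang's paper \cite{H}, called the Key Theorem there, computes $\zeta^R_{\tl R^n}(s)$ for these families. Huang deduces formulas for the finitized Coh zeta function at $s=0$, and at all $s$ for the inert order with $m=1$. These served as evidence for the inert case of the following statement, which is \cite[Conjecture~1.2]{H}.

\begin{theorem}[{cf.~\cite{HJ,C,CH}}]\label{thm:coh}
For all $m,n\ge0$, and for each of the three kinds,
\[
\zetahat_{R_m,n}(s)=\frac{1}{(tz;z)_n}\sum_{n=n_0\ge n_1\ge\dots\ge n_m\ge0}\frac{1}{(\chi tz;z)_{n_m}}\prod_{i=1}^m z^{n_i^2}t^{2n_i}\qbinom{n_{i-1}}{n_i}_z.
\]
\end{theorem}

In the notation of \cite{H}, the sum is the Andrews--Gordon sum $\mathbf{AG}_n(z,t;2m+3)$ if $\chi=0$, and the Bressoud sum $\mathbf{Br}_n(z,-\chi t;2m+2)$ if $\chi=\pm1$. Huang and Jiang \cite{HJ} proved the formula for $R_{2,2m+1}$ and found a $2m$-fold sum for $R_{2,2m}$, which Chern \cite{C} reduced to the form above. Chern and Huang \cite{CH} then settled the case of $R'_{2,2m}$. They obtain a $2m$-fold sum from a study of totally real submodules, insert an auxiliary parameter, and show by $q$-hypergeometric transformations that the sum does not depend on it.

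The purpose of this paper is to give simpler proofs of all of these results, for the three kinds at once. Beyond standard commutative algebra, we assume only the $q$-binomial theorem.

We begin with the Key Theorem (Theorem~\ref{thm:key}). The proof in \cite{H} applies M\"obius inversion to submodule posets, uses the values of the M\"obius function and properties of Hall polynomials, and works out restriction of scalars separately for each kind. We observe that the ring structure of $\tl R$ matters only through the number of subspaces of $(\tl R/\pi\tl R)^n$ of each dimension that generate this module. Sorting generating tuples by their linear span determines these numbers through a single polynomial identity, \eqref{eq:generating}. Expanding its right side gives Huang's alternating sums. Factoring it gives the product formula needed for his two applications (Theorems~\ref{thm:zero} and~\ref{thm:m1}), which we prove without the reflection principle of \cite{HJ}.

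For Theorem~\ref{thm:coh}, we weight each submodule of $R_m^n$ according to its number of generators. This produces a polynomial $P_n(x)$ of degree at most $n$. Up to explicit factors, its constant term is $\zetahat_{R_m,n}$ and its top coefficient is $\zetahat_{R_{m-1},n}$. The equality of row rank and column rank gives $P_n(z^j)=P_j(z^n)$. This symmetry forces a recursion in $m$ whose iterate is Theorem~\ref{thm:coh}, so no $2m$-fold sum ever appears.

Several ingredients have precedents. Sorting tuples by what they generate goes back to Hall \cite{Hall} and, for vector spaces, appears in Goldman--Rota \cite{GR}. Lemma~\ref{lem:layers} combines the saturation argument of \cite{HJ} with the classical layer-by-layer derivation of Birkhoff's subgroup count \cite{B}. The decomposition in Section~\ref{sec:m1} is from \cite{HJp}. All of these are proved below in the form we need. Huang, Jiang and Oblomkov \cite{HJO} use a symmetry followed by interpolation to treat Hilbert schemes of $x^uy^v=0$; their symmetry exchanges the two branches. Transposition is a familiar tool for average kernel sizes \cite{R}, but its use for Quot zeta functions in Lemma~\ref{lem:symmetry} appears to be new. For other recent approaches, see Lynch \cite{L}, who treats general orders by M\"obius functions, and Oblomkov \cite{O}, who obtains the special value for plane branches without the functional equation.

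\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and counts generating tuples. Section~\ref{sec:key} proves the Key Theorem. Section~\ref{sec:coh}, which is independent of Section~\ref{sec:key}, proves Theorem~\ref{thm:coh}. Sections~\ref{sec:zero} and~\ref{sec:m1} recover the formulas of \cite{H} for $s=0$ and for $m=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $q$-binomial theorem}
Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Put $\qbinom nk_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}$ if $0\le k\le n$, and $\qbinom nk_q=0$ otherwise. This is the number of $k$-dimensional subspaces of $\Fq^n$, and
\begin{equation}\label{eq:base}
\qbinom nk_q=q^{k(n-k)}\qbinom nk_z.
\end{equation}
With $p_n(x,y):=\prod_{i=0}^{n-1}(x-q^iy)$, the $q$-binomial theorem (see \cite{GR}) reads
\begin{equation}\label{eq:qbt}
p_n(x,w)=\sum_{k=0}^n\qbinom nk_q\,p_k(x,y)\,p_{n-k}(y,w).
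\end{equation}
Two special cases are
\begin{equation}\label{eq:qbt-special}
x^n=\sum_k\qbinom nk_q p_k(x,1),\qquad (u;q)_n=\sum_r\qbinom nr_q(-1)^rq^{\binom r2}u^r.
\end{equation}

\subsection{Generating tuples}
Let $\ell$ denote length over $\cO$, so that $(M:L)^{-s}=t^{\ell(M/L)}$. Let $S$ be one of the rings $R_m$, $m\ge0$. It has finitely many maximal ideals $\fp$, all containing $\pi$. Write $\abs{S/\fp}=q^{f_\fp}$. For a finitely generated $S$-module $N$, put
\[
d_\fp(N):=\dim_{S/\fp}N/\fp N,\qquad \Delta_N(u):=\prod_\fp(u^{f_\fp};q^{f_\fp})_{d_\fp(N)}.
\]
By Nakayama's lemma, a tuple generates $N$ if and only if it spans every $N/\fp N$. The map $N\to\prod_\fp N/\fp N$ is surjective. Over a field with $b$ elements, the proportion of $k$-tuples that span a $d$-dimensional space is $(b^{-k};b)_d$. Hence, for finite $N$,
\begin{equation}\label{eq:tuples}
\#\{\text{$k$-tuples generating $N$}\}=\abs{N}^k\Delta_N(q^{-k}).
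\end{equation}

\begin{lemma}\label{lem:one}
For every finitely generated $S$-module $K$,
\[
\sum_{N\subseteq_S K}u^{\ell(K/N)}\Delta_N(u)=1\quad\text{in }\Z[[u]].
\]
\end{lemma}
\begin{proof}
If $K$ is finite, sort the $\abs{K}^k$ tuples of length $k$ by the submodule they generate. By \eqref{eq:tuples}, the identity holds at $u=q^{-k}$ for all $k\geq0$, hence as an identity of polynomials. In general, if $\ell(K/N)<e$, then $\pi^eK\subseteq\pi N$, so $\Delta_N=\Delta_{N/\pi^eK}$. Thus the sums for $K$ and for the finite module $K/\pi^eK$ agree modulo $u^e$, for every $e$.
\end{proof}

Take $S=\tl R$. Every $N\subseteq_{\tl R}\tl R^n$ is isomorphic to $\tl R^n$, so in all three cases $\Delta_N(u)$ equals
\[
D_n(u):=(u;q)_n(\chi u;q)_n.
\]
Lemma~\ref{lem:one} therefore contains Solomon's formula \cite{S}:
\begin{equation}\label{eq:solomon}
\zeta^{\tl R}_{\tl R^n}(s)=\frac1{D_n(t)},\qquad \zetahat_{\tl R,n}(s)=\frac1{D_n(tz^n)}=\frac1{(tz;z)_n(\chi tz;z)_n}.
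\end{equation}

\section{Generating subspaces and the key theorem}\label{sec:key}

Fix $m\ge1$ and $n\ge0$, and let $R=R_m$. We first recall the polynomials in which Huang's theorem is stated.

\begin{definition}
For $\mathbf r,\mathbf s\in\Z^m$, with $s_{m+1}=0$ and $\abs{\mathbf s}=s_1+\dots+s_m$, let
\[
G^{\mathbf r}_{\mathbf s}(q):=\prod_{i=1}^m q^{s_i(r_i-s_i)}\qbinom{r_i-s_{i+1}}{r_i-s_i}_z.
\]
For $0\le j\le2n$, let
\[
\Gamma_j(t):=\sum_{\mathbf s\in\Z^m}t^{2mn-\abs{\mathbf s}}\,G_{\mathbf s}^{(2n,\dots,2n,\,2n-j)}(q).
\]
\end{definition}

\begin{theorem}[{Key Theorem, \cite[Theorem~3.2]{H}}]\label{thm:key}
Write $D_n(u)=\sum_{j=0}^{2n}c_ju^j$. Then
\begin{equation}\label{eq:key}
D_n(t)\,\zeta^R_{\tl R^n}(s)=\sum_{j=0}^{2n}c_j\Gamma_j(t).
\end{equation}
Explicitly:
\begin{enumerate}
\item in the ramified case,
\[(t;q)_n\,\zeta^R_{\tl R^n}(s)=\sum_{r=0}^n\qbinom nr_q(-1)^rq^{\binom r2}\,\Gamma_r(t);\]
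\item in the split case,
\[(t;q)_n^2\,\zeta^R_{\tl R^n}(s)=\sum_{r_1,r_2=0}^n\qbinom n{r_1}_q\qbinom n{r_2}_q(-1)^{r_1+r_2}q^{\binom{r_1}2+\binom{r_2}2}\,\Gamma_{r_1+r_2}(t);\]
\item in the inert case,
\[(t^2;q^2)_n\,\zeta^R_{\tl R^n}(s)=\sum_{r=0}^n\qbinom nr_{q^2}(-1)^rq^{r^2-r}\,\Gamma_{2r}(t).\]
\end{enumerate}
\end{theorem}

\subsection{Reduction modulo $\pi$}
Let $M=\tl R^n$ and $V=M/\pi M$, so that $\dim_{\Fq}V=2n$. Let $g_{n,d}$ be the number of $d$-dimensional $\Fq$-subspaces of $V$ that generate $V$ over $\tl R$.

\begin{lemma}\label{lem:layers}
The series $\varepsilon_n(t):=D_n(t)\,\zeta^R_M(s)$ is the polynomial
\begin{equation}\label{eq:layers}
\varepsilon_n(t)=\sum_{2n\ge s_1\ge\dots\ge s_m\ge0}t^{2mn-\abs{\mathbf s}}\,g_{n,s_m}\prod_{i=1}^{m-1}q^{s_i(2n-s_i)}\qbinom{2n-s_{i+1}}{2n-s_i}_z.
\end{equation}
\end{lemma}
\begin{proof}
Sort the submodules $L\subseteq_RM$ by $\tl RL$, which is isomorphic to $M$. By \eqref{eq:solomon}, $\varepsilon_n(t)$ is the sum of $t^{\ell(M/L)}$ over those $L$ with $\tl RL=M$. Such an $L$ contains $\pi^m\tl RL=\pi^mM$, and every $\cO$-module between $\pi^mM$ and $M$ is stable under $R$. By Nakayama's lemma, we are therefore counting the $\cO$-modules $\pi^mM\subseteq L\subseteq M$ whose image generates $V$ over $\tl R$.

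The rule $L_i=\{v\in M:\pi^{m-i}v\in L\}$ identifies the $\cO$-modules $\pi^mM\subseteq L\subseteq M$ with the chains
\[
M=L_0\supseteq L_1\supseteq\dots\supseteq L_m=L,\qquad L_i\cap\pi M=\pi L_{i-1}.
\]
Prescribe the images $V=W_0\supseteq W_1\supseteq\dots\supseteq W_m$ of the $L_i$, and put $s_i=\dim W_i$. Given $L_{i-1}$, a choice of $L_i$ is a linear section over $W_i$ of the surjection $L_{i-1}/\pi L_{i-1}\to W_{i-1}$. The source has dimension $2n$. So there are $q^{s_i(2n-s_{i-1})}$ choices, each with $\ell(L_{i-1}/L_i)=2n-s_i$.

It remains to count the flags. There are $g_{n,s_m}$ choices of $W_m$, and then $\qbinom{2n-s_{i+1}}{2n-s_i}_q$ choices of $W_i\supseteq W_{i+1}$ for $i=m-1,\dots,1$. Multiplying these counts and applying \eqref{eq:base} gives \eqref{eq:layers}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
\begin{proof}
By \eqref{eq:tuples}, the number of $k$-tuples that generate $V$ over $\tl R$ is $q^{2nk}D_n(q^{-k})$. Sort them by their $\Fq$-span. A given $d$-dimensional space is spanned by $p_d(q^k,1)$ tuples. Since $k$ is arbitrary, we obtain the polynomial identity
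\begin{equation}\label{eq:generating}
\sum_dg_{n,d}\,p_d(x,1)=x^{2n}D_n(1/x).
\end{equation}
The right side is $\sum_jc_jx^{2n-j}$. Expanding it in the basis $p_d(x,1)$ by \eqref{eq:qbt-special} gives
\[
g_{n,d}=\sum_jc_j\qbinom{2n-j}{d}_q.
\]
Substitute this into \eqref{eq:layers}. By \eqref{eq:base}, $\qbinom{2n-j}{s_m}_q$ is the last factor of $G_{\mathbf s}^{(2n,\dots,2n,2n-j)}(q)$, and the other factors are already present. This proves \eqref{eq:key}. Parts (a)--(c) follow on expanding $D_n$ by \eqref{eq:qbt-special}.
\end{proof}

\section{Transposition and the finitized Coh zeta function}\label{sec:coh}

Put $F_{m,n}:=(tz;z)_n\,\zetahat_{R_m,n}(s)\in\Q[[t]]$. By \eqref{eq:solomon}, $F_{0,n}=1/(\chi tz;z)_n$. Theorem~\ref{thm:coh} is therefore the $m$-fold iterate of the following recursion, in which $\chi$ does not appear.

\begin{proposition}\label{prop:recursion}
For $m\ge1$ and $n\ge0$,
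\[
F_{m,n}=\sum_{k=0}^n\qbinom nk_z z^{k^2}t^{2k}F_{m-1,k}.
\]
\end{proposition}

\subsection{Numbers of generators}
Let $R=R_m$, $R'=R_{m-1}$ and $\m=\pi R'$. Then $R/\m=\Fq$ and $\m^2\subseteq\pi R$, so $R$ is local with maximal ideal $\m$. Write $d(N)=\dim_{\Fq}N/\m N$ for the minimal number of generators of an $R$-module $N$. Thus $\Delta_N(u)=(u;q)_{d(N)}$.

\begin{lemma}\label{lem:generators}
Every $N\subseteq_RR^n$ satisfies $n\le d(N)\le2n$. Those with $d(N)=2n$ are exactly the finite-index $R'$-submodules of $\m R^n=\pi(R')^n$.
\end{lemma}
\begin{proof}
The $\cO$-ranks of $N$ and $R$ are $2n$ and $2$, so $d(N)\ge n$. Since $\m N=\pi R'N\supseteq\pi N$, we have $d(N)\le2n$, with equality if and only if $R'N=N$. In that case each coordinate projection of $N$ is an ideal of $R$ stable under $R'$. As $R'\ne R$, such an ideal is proper, so $N\subseteq\m R^n$.
\end{proof}

\subsection{The transposition symmetry}
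\begin{lemma}\label{lem:symmetry}
For $n,j\ge0$, the series
\[
T_{n,j}(u):=\sum_{N\subseteq_RR^n}(uq^j)^{\ell(R^n/N)}(u;q)_{d(N)}
\]
satisfies $T_{n,j}(u)=T_{j,n}(u)$.
\end{lemma}
\begin{proof}
Let $I=\cO[1/\pi]/\cO$. A finite $\cO$-module $Q$ admits exactly $\abs Q$ homomorphisms to $I$. Consider the $\cO$-bilinear pairings
\[
\beta:R^n\times R^j\to I\quad\text{with}\quad\beta(rv,w)=\beta(v,rw)\text{ for all }r\in R.
\]
Each is killed by a power of $\pi$, so its left and right kernels are $R$-submodules of finite index. The two quotients are in perfect duality and hence have the same length, which we call $\rk\beta$.

A pairing is freely determined by the $j$ $\cO$-linear maps $\beta(-,e_1),\dots,\beta(-,e_j)$, where the $e_i$ form the standard basis of $R^j$. So a given $N\subseteq_RR^n$ lies in the left kernel $K_\beta$ of exactly $q^{j\ell(R^n/N)}$ pairings. In particular, there are finitely many pairings of each rank. Applying Lemma~\ref{lem:one} to each $K_\beta$ gives
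\[
\sum_\beta u^{\rk\beta}=\sum_\beta\sum_{N\subseteq_RK_\beta}u^{\ell(R^n/N)}(u;q)_{d(N)}=T_{n,j}(u).
\]
Transposing $\beta$ shows that the left side is symmetric in $n$ and $j$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:recursion}}
\begin{proof}
Define
\[
P_n(x):=(tz;z)_n\sum_{N\subseteq_RR^n}(tz^n)^{\ell(R^n/N)}\,(tx;q)_{d(N)-n}.
\]
By Lemma~\ref{lem:generators}, this is a polynomial in $x$ of degree at most $n$ over $\Q[[t]]$. Its constant term is $P_n(0)=F_{m,n}$.

Let $a_n$ be the coefficient of $(x;q)_n$ when $P_n$ is written in the basis $(x;q)_0,\dots,(x;q)_n$. Only the submodules with $d(N)=2n$ contribute to it. By Lemma~\ref{lem:generators}, these are the finite-index $R'$-submodules of $\m R^n\simeq(R')^n$, and $\ell(R^n/\m R^n)=n$. Hence
\begin{equation}\label{eq:top}
a_n=(tz;z)_n\,t^n\,(tz^n)^n\,\zetahat_{R',n}(s)=z^{n^2}t^{2n}F_{m-1,n}.
\end{equation}

For $d\ge n$, splitting off the first $n$ factors gives
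\[
(tz^{n+j};q)_d=\frac{(tz;z)_{n+j}}{(tz;z)_j}\,(tz^j;q)_{d-n}.
\]
Therefore, by Lemma~\ref{lem:symmetry},
\begin{equation}\label{eq:symmetry}
P_n(z^j)=\frac{(tz;z)_n(tz;z)_j}{(tz;z)_{n+j}}\,T_{n,j}(tz^{n+j})=P_j(z^n).
\end{equation}

We now show by induction on $n$ that
\begin{equation}\label{eq:interpolation}
P_n(x)=\sum_{k=0}^n\qbinom nk_z a_k\,(x;q)_k.
\end{equation}
By the definition of $a_n$, the two sides differ by a polynomial of degree less than $n$. It thus suffices to compare them at the $n$ points $x=z^j$, $0\le j<n$. Since $(z^j;q)_k=(z;z)_k\qbinom jk_z$, the right side at $x=z^j$ is
\[
\sum_k\qbinom nk_z\qbinom jk_z(z;z)_k\,a_k.
\]
This equals $P_j(z^n)$ by the induction hypothesis, and hence $P_n(z^j)$ by \eqref{eq:symmetry}.

Setting $x=0$ in \eqref{eq:interpolation} and using \eqref{eq:top} proves the proposition, and with it Theorem~\ref{thm:coh}.
\end{proof}

\section{The value at $s=0$}\label{sec:zero}

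Let $R=R_m$ with $m\ge1$, and put $\nuhat_{R,n}(s):=\zetahat_{R,n}(s)/\zetahat_{\tl R,n}(s)$. By Theorem~\ref{thm:coh} and \eqref{eq:solomon},
\begin{equation}\label{eq:nuhat}
\nuhat_{R,n}(s)=\sum_{n=n_0\ge\dots\ge n_m\ge0}\frac{(\chi tz;z)_n}{(\chi tz;z)_{n_m}}\prod_{i=1}^mz^{n_i^2}t^{2n_i}\qbinom{n_{i-1}}{n_i}_z.
\end{equation}
This is a polynomial in $t$, so it can be evaluated at $s=0$.

\begin{theorem}[{\cite[Theorem~4.1]{H}}]\label{thm:zero}
We have $\nuhat_{R,n}(0)=q^{-mn^2}\sum_jc_j\Gamma_j(1)$. In other words, $q^{mn^2}\nuhat_{R,n}(0)$ is the value at $t=1$ of the right side of Theorem~\ref{thm:key}\textup{(a)}, \textup{(b)} or \textup{(c)}, according to the kind of $R$.
\end{theorem}
\begin{proof}
The right side of \eqref{eq:generating} factors as $p_n(x,1)\,p_n(x,\chi)$. Expand the second factor by \eqref{eq:qbt} with $y=q^n$, and use $p_n(x,1)\,p_k(x,q^n)=p_{n+k}(x,1)$. This shows that $g_{n,d}=0$ for $d<n$, and that for $0\le k\le n$,
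\begin{equation}\label{eq:g-product}
g_{n,n+k}=\qbinom nk_q\,p_{n-k}(q^n,\chi)=q^{n^2-k^2}\qbinom nk_z\frac{(\chi z;z)_n}{(\chi z;z)_k}.
\end{equation}
Now put $s_i=n+n_i$ in \eqref{eq:layers}. Then $q^{s_i(2n-s_i)}=q^{n^2}z^{n_i^2}$, and
\[
\qbinom n{n_m}_z\prod_{i=1}^{m-1}\qbinom{n-n_{i+1}}{n-n_i}_z=\prod_{i=1}^m\qbinom{n_{i-1}}{n_i}_z,
\]
because both sides telescope to the same $z$-multinomial coefficient. So at $t=1$, the sum \eqref{eq:layers} is $q^{mn^2}$ times the sum \eqref{eq:nuhat}, term by term. The claim follows from \eqref{eq:key}.
\end{proof}

\section{The inert order with $m=1$}\label{sec:m1}

Theorem~\ref{thm:coh} expresses $\zetahat_{R_1,n}(s)$ as a single sum. We finish by recovering Huang's double sum as well.

\begin{theorem}[{\cite[Theorem~5.3]{H}}]\label{thm:m1}
If $R=R_1$ is inert, then
\[
\zetahat_{R,n}(s)=\sum_{i\ge j\ge0}(-1)^jz^{i^2+ij+j}\qbinom ni_z\frac{(q^{2i};z^2)_j}{(z;z)_j\,(t^2z^2;z^2)_i}\,t^{i+j}.
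\]
\end{theorem}
\begin{proof}
Sort the submodules $N\subseteq_RR^n$ by their image in $(R/\m)^n=\Fq^n$. There are $\qbinom ni_q$ subspaces of codimension $i$, and $\mathrm{GL}_n(R)$ permutes them transitively. The image is $\Fq^{n-i}\oplus0$ exactly when $N$ lies in $R^{n-i}\oplus\m R^i$ and projects onto $R^{n-i}$. Such an $N$ amounts to a submodule $K\subseteq_R\m R^i$, namely the kernel of this projection, together with a homomorphism $R^{n-i}\to\m R^i/K$. If $\ell(\m R^i/K)=e$, there are $q^{(n-i)e}$ such homomorphisms, and $\ell(R^n/N)=i+e$. Since $\m=\pi\tl R\simeq\tl R$, we get
\[
\zetahat_{R,n}(s)=\sum_{i=0}^n\qbinom ni_q(tz^n)^i\,\zeta^R_{\tl R^i}(s+i)=\sum_{i=0}^n\qbinom ni_z z^{i^2}t^i\,\frac{\varepsilon_i(tz^i)}{(t^2z^2;z^2)_i}.
\]
For $m=1$, formula \eqref{eq:layers} says $\varepsilon_i(u)=\sum_{j=0}^ig_{i,2i-j}u^j$. By \eqref{eq:g-product} with $\chi=-1$,
\[
g_{i,2i-j}=\prod_{a=0}^{j-1}\frac{q^{2i}-q^{2a}}{q^j-q^a}=(-1)^jz^j\,\frac{(q^{2i};z^2)_j}{(z;z)_j}.
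\]
Substituting gives the stated formula.
\end{proof}

\end{document}
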